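\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sur}{\operatorname{sur}}

\begin{document}

\title[On the stability of identifiability for $3$-tensors]{On the stability of identifiability\\ for $3$-tensors of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the nearly minimal decompositions of a general tensor of rank $k$, and the way in which uniqueness fails for special tensors. The results hold for tensors of type $(a,b,c)$ with comparable sides, and for $k$ up to any fixed fraction $1-\eps$ of the generic rank. Every decomposition with $k+t$ summands contains all but $O(t)$ of the original summands, modulo subspaces of dimension $O(t/a)$. When $t$ is at most a small multiple of $a$, no subspaces are needed and at most $2t$ summands are lost, which is sharp. The structure theorem extends to arbitrary families of codimension $D$, with $t+D/a$ in place of $t$. It follows that uniqueness is decided by small subsets of the summands, outside a locus whose codimension has order $a^2$. We also find the codimension and the largest components of the locus of non-unique decompositions.
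\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of main results}

Fix complex vector spaces $A,B,C$ of dimensions $a\le b\le c$. The tensors of rank one in $A\otimes B\otimes C$ form a variety $X$ of dimension $m=a+b+c-2$. A point $x=(x_1,\dots,x_k)$ of $X^k$ is a {\it decomposition} of the tensor
$$T=\sum_{i=1}^k x_i,\qquad x_i=u_i\otimes v_i\otimes w_i .$$
It is {\it unique} if every decomposition of $T$ with at most $k$ summands is a permutation of $x$. Counting parameters, the general $x$ is not unique when $k$ exceeds
$$k_{max}=\frac{abc}{a+b+c-2}.$$
Chiantini and Ottaviani \cite{CO} proved that it is unique for $k\le(a+1)(b+1)/16$, and this range was later extended to $k\le k_{max}-c$ for $a\geq 4$ (\cite{S,BCO}).

These theorems leave two questions open. They do not describe the exceptional set, so they give no information on any proper subfamily of $X^k$. They also give no information once the number of summands is overestimated, even by one. We address both questions in an asymptotically optimal range of ranks.

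There are two elementary ways of changing a decomposition. One can rewrite the sum of a few summands and keep the others. One can also add to {\it all} the vectors $w_i$ arbitrary elements of a subspace $C_0\subset C$; the error lies in $A\otimes B\otimes C_0$, so it is corrected by $a\dim C_0$ further summands. Our main theorem says that, up to constant factors, nothing else can happen.

Fix $\kappa\ge1$. In the three theorems below, $\Lambda$ is a sufficiently large constant depending only on $\kappa$, and we assume
\begin{equation}\label{H}
a\le b\le c\le\kappa a,\qquad \Lambda/a\le\eps<1,\qquad k\le(1-\eps)k_{max}.
\end{equation}
Thus only the last $O(a)$ values of $k$ are excluded, while $k_{max}\ge a^2/3$.

\begin{Thm}\label{main}
Let $Z\subset X^k$ be any irreducible subvariety, of codimension $D\ge0$. Let $t\ge0$ be an integer and put
$$\tau=\frac t\eps+\frac D{\eps^2a}.$$
The general $x\in Z$ has the following property. For every decomposition $y$ of $\sum x_i$ with at most $k+t$ summands, there are subspaces $A_0\subset A$, $B_0\subset B$, $C_0\subset C$ of dimension at most $\Lambda\tau/a$ such that, after renumbering the summands of $x$ and $y$,
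\begin{equation}\label{agree}
y_i=(u_i+\alpha_i)\otimes(v_i+\beta_i)\otimes(w_i+\gamma_i),\qquad \alpha_i\in A_0,\ \beta_i\in B_0,\ \gamma_i\in C_0,
\end{equation}
for at least $k-\Lambda\tau$ indices $i$.
\end{Thm}

Generic identifiability is the case $t=D=0$. The bounds do not grow with $k$, and nothing is assumed on the equations of $Z$. For small $\tau$ the subspaces vanish, and we get an explicit count.

\begin{Thm}\label{main2}
In Theorem \ref{main}, assume $\Lambda\tau\le a$. Then $y$ contains all the summands of $x$, with at most
$$2t+\frac{48D}{\eps a}$$
exceptions.
\end{Thm}

For $D=0$ the bound $2t$ is attained whenever $2t\le k$. For fixed $\eps$ the hypothesis has the right order, since all the summands can change when $t=a$, and also when $t=0$ and $D=(a-1)(c-1)$. See section \ref{ex} for these examples.

As an application, let $T$ be general of rank $k$, and let $S$ be {\it any} tensor of rank $r\le\eps a/(2\Lambda)$, possibly depending on $T$. Then each minimal decomposition of $T+S$ contains at least $k-5r$ of the summands of $T$. Indeed, append $r$ summands adding up to $-S$, and take $t=2r$.

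The case $t=0$ gives a local-to-global principle for uniqueness.

\begin{Thm}\label{main3}
(i) Let $2\le e\le\eps a/\Lambda$. Outside a closed subset of $X^k$ of codimension greater than $\eps ae/48$, a decomposition is unique if and only if every subset of at most $e$ of its summands is a unique decomposition.

(ii) Assume $\eps\ge\Lambda/\sqrt a$ and $k\ge2$. The non-unique decompositions form a set of codimension exactly $a-1$ in $X^k$. Outside a closed subset of codimension at least $2a-4$, a decomposition is unique if and only if no two $u_i$'s, no two $v_i$'s and no two $w_i$'s are proportional.
\end{Thm}

For fixed $\eps$, the order $ae$ in (i) is optimal (Example \ref{local}). Subsets of at most $e$ summands are within the reach of Kruskal's criterion. So, if the three Kruskal ranks are at least a small multiple of $a$, uniqueness holds outside a set whose codimension has order $a^2$.

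Our method does not reach the last $O(a)$ ranks below $k_{max}$. In particular, it does not decide whether the list of non-identifiable formats in \cite{CO} is complete. We make no attempt to optimize $\Lambda$.

\subsection{A few historical remarks}
Kruskal's criterion \cite{K} applies to individual tensors, but for cubic tensors it stops at rank $3a/2-1$. Lovitz and Petrov \cite{LP} generalized it, and introduced uniqueness statements for non-minimal decompositions. Their results are the closest predecessors of Theorem \ref{main2}. They concern numbers of summands which are linear in $a$, and we use their splitting theorem to obtain the constant $2$. Ballico \cite{B} studied the existence of irredundant decompositions with one extra summand.

For ranks of order $a^2$, the results of \cite{CO,BCO,COV}, and those which follow by combining \cite{MM} and \cite{TC}, concern minimal decompositions of the general tensor. The exceptional tensors have been classified in very small rank; see \cite{BBS} for rank three. We know of no earlier description of the longer decompositions, or of the codimension of the exceptional set, at quadratic rank.

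\subsection{Outline of the proof}
Let $x$ be general and let $y$ have $k+t$ summands. As in Terracini's Lemma, the tangent spaces at the $y_j$'s span a space which contains the tangent spaces at the $x_i$'s. We deduce that, after dropping one of the three factors, the summands of $y$ span only $O(t/\eps)$ dimensions modulo those of $x$. Here we split one vector space, as in \cite{S,AOP,BCO}.

The core of the proof is then a description of the matrices of rank one in an {\it arbitrary} small enlargement of the span of $k$ general matrices of rank one.

Finally, we show that any family of codimension $D$ becomes the full family, after a small projection and the removal of $O(D/\eps a)$ summands. This step adapts the idea of algebraic shifting \cite{Ka}.

\subsection{Outline of the paper}
Section \ref{prel} collects the properties of general decompositions which we need. Section \ref{mat} contains the statement on matrices. Theorem \ref{main} is proved in section \ref{pf}. Theorems \ref{main2} and \ref{main3} are proved in section \ref{ex}, which also contains the examples. Section \ref{many} treats tensors with more factors.

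\section{Preliminaries on Segre varieties}\label{prel}

Let $n$ be the smallest of the three dimensions. In sections \ref{prel}--\ref{pf} we only use that $n\le a,b,c\le\kappa n$, so every statement remains valid when the factors are permuted. The constants in $O(\cdot)$ depend only on $\kappa$. By \eqref{H}, we may assume that $n$ is large in terms of $\kappa$.

For a tensor $y$ of rank one, with any number of factors, $T_y$ denotes the affine tangent space at $y$ to the variety of tensors of rank one. For instance, $T_{v\otimes w}=B\otimes w+v\otimes C$.

We quote two results. The first is the case of Segre varieties in \cite[Theorem 1.1]{TC}.

\begin{Thm}[Taveira Blomenhofer, Casarotti]\label{BC}
Let a tensor product have dimension $N$, and let its tensors of rank one form a cone of dimension $m$. If $k\le N/m-m$, then the tangent spaces at $k$ general tensors of rank one are linearly independent.
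\end{Thm}

A finite multiset of nonzero vectors is {\it connected} if it has no partition into two nonempty parts whose spans meet only in $0$. Every multiset is a union of connected parts with independent spans. The next statement combines Theorems 4 and 2 of \cite{LP}.

\begin{Thm}[Lovitz, Petrov]\label{LP}
For a multiset of tensors of rank one with $d\ge3$ factors, let $r_l$ denote the dimension of the span of their $l$-th factors.

(a) A connected multiset spans at least $1+\sum_l(r_l-1)$ dimensions.

(b) A non-unique decomposition has a subset of $f\ge2$ summands for which $\sum_l(f-r_l)\ge(d-2)(f-1)$.
\end{Thm}

Fix bases of $A,B,C$. We call $x$ {\it generic} if the $k(a+b+c)$ coordinates of the vectors $u_i,v_i,w_i$ are algebraically independent over $\QQ$. Once the numerical data are fixed, the conclusions of our theorems define constructible sets over $\QQ$, by Chevalley's theorem. Such a set contains a dense open set if and only if it contains one generic point, and then it contains all of them.

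Let $x$ be generic. Complete its coordinates to a transcendence basis of $\CC$ over $\QQ$. The partial derivatives with respect to these coordinates extend to derivations of the field $\CC$; let $\mathcal D$ be their complex span. A derivation $\partial\in\mathcal D$ acts entrywise on vectors and tensors, and the values $\partial u_i,\partial v_i,\partial w_i$ can be prescribed freely. For {\it every} tensor $y$ of rank one, the Leibniz rule gives $\partial y\in T_y$. Hence the equation $\partial y=0$ imposes at most $\dim T_y$ linear conditions on $\partial$. This allows us to differentiate identities without choosing families.

For the rest of this section and in the next one, $x$ is generic. We put
$$p_i=v_i\otimes w_i,\qquad P=\la p_1,\dots,p_k\ra,\qquad \rho=\lfloor n/(20\kappa)\rfloor .$$
For subspaces $B'\subset B$, $C'\subset C$ we write $N(B',C')=B'\otimes C+B\otimes C'$.

\begin{Lem}\label{expand}
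The space $\mathcal T=\sum T_{x_i}$ has dimension $km$. For every subspace $L$ with $P\subset L\subset B\otimes C$,
$$\dim(\mathcal T+A\otimes L)\ge km+\frac{\eps n}4\dim(L/P).$$
\end{Lem}
\begin{proof}
Write $A=A'\oplus A''$ with $\dim A''=\lfloor\eps n/2\rfloor\ge\eps n/4$. Since $k_{max}\ge n^2/3$ and $m\le3\kappa n$, hypothesis \eqref{H} gives $k\le(1-\eps/2)k_{max}-m$. So Theorem \ref{BC} applies to $k$ general points of rank one in $A'\otimes B\otimes C$.

Specialize $x$ to these points, and let $\mathcal T'$ be the direct sum of their tangent spaces inside $A'\otimes B\otimes C$. The $p_i$ are independent, and $\mathcal T=\mathcal T'\oplus(A''\otimes P)$ has dimension $km$. Moreover $\mathcal T+A\otimes L$ contains $\mathcal T'\oplus(A''\otimes L)$. Thus the special point satisfies the inequality for every $L$.

Over the open set where $\dim\mathcal T=km$, the pairs $(x,L)$ which violate the inequality form a closed set, for each value of $\dim L$. Grassmannians are complete, so its projection is closed. This projection misses the special point, hence also the generic ones.
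\end{proof}

\begin{Lem}\label{low}
If $e=\dim B'+\dim C'\le3\rho$, then $\dim(P\cap N(B',C'))\le e$.
\end{Lem}
\begin{proof}
Write a general element of the intersection as $M=\sum_{i\in S}\theta_ip_i$, with all $\theta_i\ne0$. The whole intersection lies in $\la p_i:i\in S\ra$, and $M$ has rank at most $e$. If $|S|\le\min(b,c)$, then $M$ has rank $|S|$, and we are done.

Otherwise $\sum_{i\in S}T_{p_i}=B\otimes C$. Write $M$ as a sum of at most $e$ matrices of rank one, and apply all $\partial\in\mathcal D$. We find that $B\otimes C$ is spanned by $P$ and by at most $e$ tangent spaces, so $bc-k\le3\rho(b+c)$. This is impossible, because
$$bc-k\ge\frac{bc(b+c-2)}m\ge\frac{n(b+c)}{6\kappa}>3\rho(b+c).\qedhere$$
\end{proof}

\begin{Lem}\label{coll}
Let $v_1,\dots,v_k$ be vectors of a space $V$, any $\dim V$ or fewer of which are independent. Let $V_0\subset V$ have dimension $e$, with $2e+2\le\dim V$. Then for all but $2e$ indices $i$, the class of $v_i$ in $V/V_0$ is nonzero, and is not a multiple of the class of another $v_j$.
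\end{Lem}
\begin{proof}
A zero class gives one linear relation modulo $V_0$. A group of $f\ge2$ proportional nonzero classes gives $f-1\ge f/2$ relations. So more than $2e$ exceptional indices would give $e+1$ independent relations, each with at most two terms. They involve at most $2e+2$ vectors, which are independent in $V$. Hence they produce $e+1$ independent elements of $V_0$, a contradiction.
\end{proof}

\begin{Def}
For a subspace $U\subset\CC^k$, let $\supp U$ be the set of coordinates which do not vanish identically on $U$. The {\it surplus} of $U$ is $\sur U=|\supp U|-\rho\dim U$. We call $U$ {\it spread} if all its subspaces have nonnegative surplus.
\end{Def}

In the following lemma $U$ is allowed to depend on $x$.

\begin{Lem}\label{spread}
Let $U\subset\CC^k$ be spread, with basis $\theta_1,\dots,\theta_\nu$ and $\nu\le n/4$. Put $z_i=(\theta_{1i},\dots,\theta_{\nu i})$. Then the span $\Sigma\subset\CC^\nu\otimes C$ of the tensors $z_i\otimes w_i$ has dimension $\sigma\ge\rho\nu/4$.
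\end{Lem}
\begin{proof}
Let $E\subset\CC^\nu$ be spanned by the vectors $z$ for which $\{w:z\otimes w\in\Sigma\}$ has dimension greater than $n/2$. Choosing a basis of $E$ among them, we see that $\dim E\le2\sigma/n$. Let $F$ index a basis of $\Sigma$ among the $z_i\otimes w_i$, and put $F'=\{i\notin F:z_i\notin E\}$.

Consider the derivations in $\mathcal D$ which move only the $w_i$ with $i\in F'$. Those which kill $z_i$ for all $i\in F\cup F'$ form a subspace of codimension at most $\nu(\sigma+|F'|)$. Such a derivation kills our basis of $\Sigma$, so it maps $\Sigma$ into itself. Thus $z_i\otimes\partial w_i\in\Sigma$ for $i\in F'$, which confines each $\partial w_i$ to a subspace of codimension at least $n/2$. Therefore
$$\frac n2|F'|\le\nu(\sigma+|F'|)\le\frac n4(\sigma+|F'|),$$
that is, $|F'|\le\sigma$.

The annihilator of $E$ defines a subspace of $U$ of dimension at least $\nu-2\sigma/n$, supported on $F\cup F'$. As $U$ is spread, $\rho(\nu-2\sigma/n)\le2\sigma$. Hence $\rho\nu\le4\sigma$.
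\end{proof}

\section{The statement on matrices}\label{mat}

\begin{Prop}\label{matrix}
Let $q_1,\dots,q_\ell\in B\otimes C$ be any matrices of rank one. Put $L=P+\la q_1,\dots,q_\ell\ra$ and $s=\dim L/P$. There are subspaces $B_0\subset B$, $C_0\subset C$ of dimension $O(s/n)$, and a subspace $K\subset B\otimes C$ of dimension $O(s)$, such that each $q_j$ lies either in $K$, or in $\la p_i\ra+N(B_0,C_0)$ for some $i$.
\end{Prop}

\begin{proof}
We may assume $s\le\delta n^2$, for a small constant $\delta=\delta(\kappa)>0$; otherwise take $K=B\otimes C$. Choose a set $J$ of $s$ indices such that the $q_j$, $j\in J$, give a basis of $L/P$. For each $j$ we get a vector $\theta_j\in\CC^k$ with
\begin{equation}\label{expr}
q_j\in\sum_i\theta_{ji}\,p_i+\la q_{j'}:j'\in J\ra .
\end{equation}

\smallskip
\noindent{\it Step 1: few of the $\theta_j$ can span a spread space.}
Choose a maximal set $R$ of at most $n/4$ indices, such that the $\theta_j$, $j\in R$, are a basis of a spread space $U$. Put $\nu=|R|$. We claim that $\nu=O(s/n)$.

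On the derivations which move only the $v_i$'s, consider the linear map
$$\Phi(\partial)=\Big(\sum_i\theta_{ji}\,\partial v_i\otimes w_i\Big)_{j\in R}\in\big((B\otimes C)/L\big)^\nu .$$
By \eqref{expr}, $\Phi(\partial)=0$ if $\partial$ kills $q_j$ for all $j\in J\cup R$. So $\Phi$ has rank at most $(s+\nu)(b+c)$.

On the other hand, the image of $\Phi$ is the image of $B\otimes\Sigma$, with $\Sigma\subset C^{\oplus\nu}$ as in Lemma \ref{spread}. Let $C_l\subset C$ consist of the $l$-th components of those elements of $\Sigma$ whose first $l-1$ components vanish. Then $\sum_l\dim C_l=\sigma$, and the rank of $\Phi$ is at least the sum of the dimensions of the images of the spaces $B\otimes C_l$ in $(B\otimes C)/L$.

Take $C'\subset C_l$ of dimension $e=\min(\rho,\dim C_l)\ge(\rho/c)\dim C_l$. By Lemma \ref{low}, $L$ meets $B\otimes C'$ in dimension at most $e+s$. So the $l$-th image has dimension at least $(b-1)e-s$. Summing, and using Lemma \ref{spread}, we get
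$$\nu\Big(\frac{(b-1)\rho^2}{4c}-s\Big)\le(s+\nu)(b+c).$$
For $\delta$ small, the bracket is at least a positive constant times $n^2$. Since $n$ is large, the claim follows. Decreasing $\delta$, we may also assume $\nu+1\le n/4$.

\smallskip
\noindent{\it Step 2: reduction to short expressions.}
For subspaces $U',U''$ of $U$,
$$\sur(U'+U'')+\sur(U'\cap U'')\le\sur U'+\sur U'',$$
so the surplus is subadditive on subspaces of $U$. Let $U_0$ be the sum of all the subspaces of $U$ with surplus less than $\rho$. It is the sum of at most $\nu$ of them. Hence $I_0=\supp U_0$ has at most $2\rho\nu=O(s)$ elements.

Suppose $\theta_j\notin U$. By the maximality of $R$, some $U'\subset U+\la\theta_j\ra$ has negative surplus. Then $U''=U'\cap U$ is a hyperplane in $U'$, and
$$|\supp U'|<\rho\dim U''+\rho\le|\supp U''|+\rho .$$
The first inequality gives $\sur U''<\rho$, so $\supp U''\subset I_0$. The two together show that $\supp U'$ has fewer than $\rho$ elements outside $I_0$. Also, $U'$ contains a vector congruent to $\theta_j$ modulo $U$.

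We conclude that {\it every} $\theta_j$ is congruent modulo $U$ to a vector with fewer than $\rho$ nonzero coordinates outside $I_0$.

\smallskip
\noindent{\it Step 3: the choice of $B_0$ and $C_0$.}
Among the pairs $(B',C')$ with $\dim B'+\dim C'\le3\rho$, choose $(B_0,C_0)$ maximizing
\begin{equation}\label{pot}
\dim\big(L\cap N(B',C')\big)-\frac n{10}(\dim B'+\dim C').
\end{equation}
Put $N_0=N(B_0,C_0)$ and $e_0=\dim B_0+\dim C_0$. The maximum is nonnegative, so Lemma \ref{low} gives $ne_0/10\le s+e_0$. Thus $e_0\le20s/n\le\rho$, and $\dim N_0=O(s)$.

Next choose $I_1$, among the sets of at most $n$ indices, maximizing
$$\dim\big(B_0\cap\la v_i:i\in I_1\ra\big)-|I_1|/2 .$$
Then $|I_1|\le2e_0$. If $S$ is disjoint from $I_1$ and $|S|\le\rho$, the $v_i$ with $i\in I_1\cup S$ are independent, so maximality gives
\begin{equation}\label{half}
\dim\big(B_0\cap\la v_i:i\in S\ra\big)\le|S|/2 .
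\end{equation}
Let $I$ be the union of $I_0$, $I_1$ and the at most $e_0$ indices with $w_i\in C_0$. For $i\notin I$ we have $v_i\notin B_0$ and $w_i\notin C_0$.

Let $G$ consist of the $q_j$ with $j\in J\cup R$ and the $p_i$ with $i\in I$. Then $|G|=O(s)$. By \eqref{expr} and Step 2, we can write for each $j$
\begin{equation}\label{short}
q_j\in\sum_{i\in S_j}\eta_{ji}\,p_i+\la G\ra,\qquad S_j\cap I=\emptyset,\quad|S_j|<\rho,\quad\eta_{ji}\ne0 .
\end{equation}

\smallskip
\noindent{\it Step 4: the remaining matrices involve few indices.}
Call $j$ {\it bad} if $q_j$ lies in none of the spaces $\la p_i\ra+N_0$. We show that the union of the $S_j$, for bad $j$, has $O(s)$ elements. By \eqref{short}, we can then take for $K$ the span of $G$ and of the $p_i$ indexed by this union.

For bad $j$, define
$$\Psi_j:\mathcal D\to(B\otimes C)/(L+N_0+T_{q_j}),\qquad\Psi_j(\partial)=\sum_{i\in S_j}\eta_{ji}\,\partial p_i .$$
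By \eqref{short}, every $\Psi_j$ vanishes on the derivations which kill $G$. So the joint map $\Psi=(\Psi_j)_j$ has rank at most $(b+c)|G|=O(ns)$.

Let $S_j'$ be the part of $S_j$ not contained in any $S_{j'}$ with $j'<j$ bad. Let $\mathcal D_j$ consist of the derivations which move only the $v_i,w_i$ with $i\in S'_j$. Each $\Psi_{j'}$ vanishes on $\mathcal D_j$ for $j>j'$. Hence the rank of $\Psi$ is at least the sum of the ranks of the restrictions $\Psi_j|_{\mathcal D_j}$.

Fix a bad $j$ with $S'_j\ne\emptyset$, and write $q_j=v\otimes w$. Put
\begin{gather*}
B'=B_0+\la v\ra,\qquad B''=B'+\la v_i:i\in S_j'\ra,\\
C'=C_0+\la w\ra,\qquad C''=C'+\la w_i:i\in S_j'\ra,
\end{gather*}
and $N'=N(B',C')$, $N''=N(B'',C'')$. Then $\Psi_j(\mathcal D_j)=(L+N'')/(L+N')$. Note that $\dim B''+\dim C''\le3\rho$.

Put $g=\dim B''/B'+\dim C''/C'$. If $g=0$, then for $i\in S'_j$ we would have $v\in\la v_i\ra+B_0$ and $w\in\la w_i\ra+C_0$, so $j$ would not be bad. Thus $g\ge1$. By \eqref{half} we also have $g\ge|S'_j|/2-1$. Together these give $g\ge|S'_j|/4$.

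Now $\dim N''/N'\ge g(n-3\rho)$, while the maximality in \eqref{pot} gives
$$\dim(L\cap N'')-\dim(L\cap N')\le\dim(L\cap N'')-\dim(L\cap N_0)\le\frac{n(g+2)}{10}\le\frac{3ng}{10}.$$
Since $3\rho\le3n/20$, we obtain $\dim\Psi_j(\mathcal D_j)\ge gn/2\ge n|S'_j|/8$. Therefore $\sum_j|S_j'|=O(s)$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

Since $k\le\kappa^2n^2$, the theorem is trivial when $\tau$ exceeds a fixed positive multiple of $n^2$. So we may assume that the subspaces of dimension $O(\tau/n)$ which appear below have dimension at most $n/8$.

\begin{proof}[Proof of Theorem \ref{main} in the case $D=0$]
Let $x$ be generic, and let $\sum x_i=\sum_{j=1}^\ell y_j$ with $\ell\le k+t$. Applying all the derivations of $\mathcal D$, we get $\mathcal T\subset\sum T_{y_j}$. In particular $\ell\ge k$, by Lemma \ref{expand}.

Write $y_j=u'_j\otimes q_j$, and put $Q=\la q_1,\dots,q_\ell\ra$ and $L=P+Q$. The space $\sum T_{y_j}$ contains $\mathcal T+A\otimes L$ and has dimension at most $(k+t)m$. So Lemma \ref{expand} gives
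$$\dim L/P\le\frac{4tm}{\eps n}=O(\tau).$$
Moreover $km\le\dim\sum T_{y_j}\le a\dim Q+\ell(m-a)$, hence
\begin{equation}\label{corank}
\ell-\dim Q\le tm/a=O(\tau).
\end{equation}

Apply Proposition \ref{matrix} to each of the three pairs of factors. This gives two subspaces in each of $A,B,C$. Let $A_0,B_0,C_0$ be their sums; they have dimension $O(\tau/n)$. A bar will denote classes modulo these subspaces. Let $I$ be the set of the $O(\tau/n)$ indices which are exceptional in Lemma \ref{coll} for at least one factor.

For the pair $(B,C)$, replace the space $K$ of Proposition \ref{matrix} by
$$K+N(B_0,C_0)+\la p_i:i\in I\ra .$$
This space has dimension $O(\tau)$. By \eqref{corank}, it contains $q_j$ for only $O(\tau)$ indices $j$. Discard these indices, do the same for the other two pairs, and call the remaining indices {\it good}.

If $j$ is good, $\bar q_j$ is a nonzero multiple of $\bar p_i$ for some $i\notin I$. The same holds for the other two pairs. Any two pairs have a factor in common, so the definition of $I$ forces the three indices $i$ to coincide. Thus
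$$\bar y_j=\lambda_j\bar x_{\pi(j)}\ne0\qquad\text{for good }j .$$
The good $q_j$ lie in the sum of $N(B_0,C_0)$ and the span of the $p_{\pi(j)}$. By \eqref{corank}, the image of $\pi$ has at least $\ell-O(\tau)$ elements. So all but $O(\tau)$ indices $i$ have exactly one preimage under $\pi$.

It remains to control the scalars. Put $\mu_i=\sum_{\pi(j)=i}\lambda_j$. The tensor $\sum_i(1-\mu_i)x_i$ is the sum of the discarded $y_j$ and of an element of
$$A_0\otimes B\otimes C+A\otimes B_0\otimes C+A\otimes B\otimes C_0 .$$
So it has rank $r=O(\tau)$. Let $S=\{i:\mu_i\ne1\}$. Differentiating a decomposition of length $r$, we see that $\sum_{i\in S}T_{x_i}$ lies in the sum of $\la x_i:i\in S\ra$ and of $r$ tangent spaces. By Lemma \ref{expand}, $|S|m\le|S|+rm$, so $|S|=O(\tau)$.

Therefore all but $O(\tau)$ indices $i$ have a partner $j$, with $\pi(j)=i$ and $\bar y_j=\bar x_i\ne0$. Rescaling the factors of $y_j$ gives \eqref{agree}.
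\end{proof}

We turn to an arbitrary family $Z$. Its preimage in $(A\times B\times C)^k$ is irreducible of codimension $D$. By constructibility, it suffices to treat a point $x$ of this preimage which is generic over a countable field of definition. The coordinates of such a point have transcendence degree at least $k(a+b+c)-D$ over $\QQ$.

Let $y$ be another decomposition of $\sum x_i$. Choose $g\in GL(A)\times GL(B)\times GL(C)$ with entries algebraically independent over the coordinates of $x$ and $y$. Our conclusions are invariant under $g$, so we replace $x,y$ by $gx,gy$. This does not lower the transcendence degree, as one sees by computing it over $\QQ(g)$. A polynomial with rational coefficients now vanishes at $x$ if and only if it vanishes on the whole orbit of $x$. View $x$ as three matrices with $k$ columns. Then the algebraic relations among their entries are invariant under permutations of the rows of each matrix.

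\begin{Lem}\label{shift}
In this situation, let $0\le h<n$. There is a set $I$ of at most $D/(h+1)$ indices such that, after deleting the columns in $I$ and any $h$ rows of each matrix, the remaining entries are algebraically independent over $\QQ$.
\end{Lem}
\begin{proof}
List the entries matrix by matrix, and row by row within each matrix. Call an entry {\it dependent} if it is algebraic over the field generated by the preceding ones. There are at most $D$ dependent entries, and the others are algebraically independent.

Suppose that the entry $(l,i)$ of a matrix is dependent. Exchanging the rows $l$ and $l+1$, we see that the entry $(l+1,i)$ is algebraic over the earlier matrices, the first $l-1$ rows, and the entries $(l+1,i')$ with $i'<i$. So it is dependent too. Hence the dependent entries form a final segment of each column.

Let $I$ consist of the indices for which one of the three segments has more than $h$ elements. This proves the statement for the last $h$ rows. Invariance under permutations gives it for any $h$ rows.
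\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in general]
Apply Lemma \ref{shift} with $h=\lfloor\eps n/8\rfloor$, so that $|I|\le8D/(\eps n)$. Delete $h$ rows of each matrix, and denote the resulting projection by a prime. Then
\begin{equation}\label{proj}
\sum_{i\notin I}x'_i=\sum_jy'_j-\sum_{i\in I}x'_i .
\end{equation}
The left side is generic, and the right side has at most $t+2|I|$ more summands. The sides of the new format are at least $7n/8$, and its value $k'_{max}$ is at least $(1-\eps/8)^3k_{max}$. Hence $k\le(1-\eps/2)k'_{max}$. So the case $D=0$ applies to \eqref{proj}, with $2\kappa$ and $\eps/2$ in place of $\kappa$ and $\eps$. Note that $(t+2|I|)/\eps=O(\tau)$.

Do this twice, deleting disjoint sets of rows. For $r=1,2$, let $A_r,B_r,C_r$ be the preimages in $A,B,C$ of the subspaces obtained. We get a matching between $k-O(\tau)$ of the $x_i$, $i\notin I$, and as many of the $y_j$, for which \eqref{agree} holds with $A_r,B_r,C_r$. The kernels of the two projections of $A$ are independent, and they have codimension $O(\tau/n)$ in $A_1$ and $A_2$. So $A_0=A_1\cap A_2$ has dimension $O(\tau/n)$. Define $B_0$ and $C_0$ in the same way.

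As $y$ has at most $k+t$ summands, $k-O(\tau)$ indices $j$ occur in both matchings. Let $i$ and $i'$ be the two partners of such a $j$. The vectors indexed outside $I$ remain generic when both sets of rows are deleted. So we can apply Lemma \ref{coll} to their classes modulo $A_1+A_2$, $B_1+B_2$ and $C_1+C_2$. Discard the $O(\tau/n)$ indices $j$ for which $i$ is exceptional. For the others, $i=i'$.

Scale the factors of $y_j=u\otimes v\otimes w$ so that $u-u_i\in A_1$, $v-v_i\in B_1$ and $w-w_i\in C_1$. The second matching gives $u-\lambda u_i\in A_2$ for some scalar $\lambda$. Since $u_i\notin A_1+A_2$, we have $\lambda=1$, hence $u-u_i\in A_0$. The same holds for $v$ and $w$, which proves \eqref{agree}.
\end{proof}

\section{Short decompositions and some examples}\label{ex}

\begin{proof}[Proof of Theorem \ref{main2}]
First let $D=0$. We take $\Lambda$ larger than the constant obtained in section \ref{pf}. Then the subspaces in Theorem \ref{main} are zero, and fewer than $a$ summands of $x$ are missing from $y$. Cancel all the common summands. There remain $e<a$ summands $x_i$, whose factors are independent in each of $A,B,C$, and at most $e+t$ summands $y_j$.

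Split the multiset of the remaining $x_i$ and $-y_j$ into connected parts with independent spans. Each part has sum zero. Consider a part with $e'$ summands from $x$ and $\ell'$ from $y$. If $e'\ge2$, Theorem \ref{LP}(a) gives
$$e'+\ell'-1\ge1+3(e'-1),$$
so $\ell'-e'\ge e'-1\ge e'/2$. If $e'=1$, then $\ell'\ge2$, because the common summands were cancelled. So $\ell'-e'\ge e'/2$ for every part, including those with $e'=0$. Summing, we get $t\ge e/2$.

For arbitrary $D$, apply this to \eqref{proj}, enlarging $\Lambda$. All but $2(t+2|I|)$ of the $x_i'$, $i\notin I$, occur on the right side, and at most $|I|$ of them occur in its second sum. By the choice of $g$, the equality $x'_i=y'_j$ implies $x_i=y_j$. So at most $2t+6|I|\le2t+48D/(\eps a)$ summands of $x$ are missing from $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) Every subset of a unique decomposition is unique. Conversely, consider the constructible set of non-unique $x$ all of whose subsets with at most $e$ summands are unique. Suppose that its closure has a component of codimension $D\le\eps ae/48$. Theorem \ref{main2} applies to this component, with $t=0$. So, for its general point $x$, a second decomposition with at most $k$ summands omits at most $e$ summands of $x$. The omitted summands form a non-unique decomposition, a contradiction.

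(ii) Two summands with a proportional factor never form a unique decomposition, since a matrix has infinitely many decompositions of length two if it has one. This happens in codimension $a-1$, $b-1$ or $c-1$, according to the factor.

For the converse, take $e=\lceil96/\eps\rceil$ in (i), which is allowed since $\eps\ge\Lambda/\sqrt a$. Outside a set of codimension greater than $2a$, a non-unique $x$ has a non-unique subset of at most $e\le a/2$ summands. By Theorem \ref{LP}(b), it has $f$ summands, $2\le f\le e$, with $\sum_l(f-r_l)\ge f-1$. For $f=2$ this means that two summands have a proportional factor. For $f\ge3$, these rank conditions have codimension
$$(f-r_1)(a-r_1)+(f-r_2)(b-r_2)+(f-r_3)(c-r_3)\ge(f-1)(a-f+1)\ge2a-4.\qedhere$$
\end{proof}

\begin{Ex}
Omitting the tensor signs, we have
$$u_1v_1w_1+u_2v_2w_2=(u_1+u_2)v_1w_1-u_2(v_1+v_2)w_1+u_2v_2(w_1+w_2).$$
Applied to $t$ disjoint pairs of summands of a general $x$, this gives a decomposition of length $k+t$ which omits exactly $2t$ of them.
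\end{Ex}

\begin{Ex}
Let $C_0\subset C$ have dimension $e$. Every element of $A\otimes B\otimes C_0$ has rank at most $ea$. So, with $t=ea$, we can translate all the $w_i$ by arbitrary vectors of $C_0$. Thus subspaces of dimension $t/a$ do occur in Theorem \ref{main}, and already for $t=a$ no summand needs to survive.

The same happens for $t=0$ in a special family. Suppose that the first $ea\le k$ summands fall into $e$ groups of $a$, each with a common third factor. This condition has codimension $D=e(a-1)(c-1)$. Let $C_0$ be the span of these factors. We can translate all the other $w_i$ by arbitrary vectors of $C_0$, and absorb the error by rewriting the first $ea$ summands.
\end{Ex}

\begin{Ex}\label{local}
We use Derksen's construction \cite{D}. Let $e\geq 2$ and $f=e+1\le a$. For $2f$ distinct numbers $z$, consider the tensors
$$(1,z)\otimes(1,z,\dots,z^{f-2})\otimes(1,z,\dots,z^{f-1}).$$
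They lie on a rational normal curve of degree $2f-2$, so they satisfy a linear relation with all coefficients nonzero. After rescaling, the first $f$ of them form a non-unique decomposition. Add $k-f$ general summands, assuming $k\geq f$. The Kruskal ranks are at least $2,e,e$, so every subset of at most $e$ summands is unique by \cite{K}. This family has codimension at most $(e+1)m=O(ae)$, and it lies in the exceptional set of Theorem \ref{main3}(i).
\end{Ex}

\section{Products with many factors}\label{many}

Theorems \ref{main2} and \ref{main3}(ii) have analogues for $d\ge4$ factors, of dimensions $n=a_1\le\dots\le a_d\le\kappa n$. Now $m=1+\sum(a_l-1)$ and $k_{max}=a_1\cdots a_d/m$. All constants may depend on $d$ and $\kappa$.

\begin{Thm}
Let $d\ge4$, $\Lambda/n\le\eps<1$ and $k\le(1-\eps)k_{max}$.

(i) Let $Z\subset X^k$ be irreducible of codimension $D$, and assume $t/\eps+D/(\eps^2n)\le n/\Lambda$. For general $x\in Z$, every decomposition of $\sum x_i$ with at most $k+t$ summands omits at most $t+16dD/(\eps n)$ summands of $x$.

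(ii) If $\eps\ge\Lambda/\sqrt n$ and $k\ge2$, the non-unique decompositions have codimension exactly $\sum_{l\le d-2}(a_l-1)$ in $X^k$.
\end{Thm}

\begin{proof}
(i) First let $x$ be generic. Drop one factor, and let $p_i,q_j$ be the tensors obtained from $x_i,y_j$. Lemma \ref{expand} and \eqref{corank} hold with the same proofs. So the $q_j$ span $s=O(t/\eps)\le n/10$ dimensions modulo the span of the $p_i$. We prove the following substitute for Proposition \ref{matrix}: {\it there is a space $K$ of dimension $O(s)$ which contains every $q_j$ that is not a multiple of some $p_i$.}

Choose $J$ and $\theta_j$ as in \eqref{expr}, and let $S$ be the support of $\theta_j$. Let $N'\ge n^3$ be the dimension of the remaining tensor product, and $m'=O(n)$ that of its cone of tensors of rank one. Differentiating \eqref{expr} and using Theorem \ref{BC}, we get
$$\min\big(|S|m',\,N'-m'^2-m'\big)\le\dim\sum_{i\in S}T_{p_i}\le|S|+(s+1)m'.$$
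Since $|S|\le k\le\kappa N'/(\kappa+1)$, for large $n$ the second term of the minimum exceeds the right side. Hence $|S|(m'-1)\le(s+1)m'$, and so $|S|\le s+1$.

Let $v_i$ be the first factor of $p_i$, and let $V_0$ be spanned by the first factors of the $q_{j'}$, $j'\in J$. Flattening \eqref{expr}, we see that the $v_i$, $i\in S$, span at most one dimension modulo $V_0$. Choose $I$, among the sets of at most $n$ indices, maximizing $\dim(V_0\cap\la v_i:i\in I\ra)-|I|/3$. Then $|I|\le3s$. As in \eqref{half}, we get $|S\setminus I|-1\le|S\setminus I|/3$, so $|S\setminus I|\le1$.

Thus $q_j=M+\theta p_i$, where $M$ lies in the span of the set $G$ formed by the $q_{j'}$, $j'\in J$, and the $p_{i'}$, $i'\in I$. In each space, the factors of the elements of $G$ span a subspace of dimension at most $4s$. At most $4sd$ of the $p_i$ have a factor in one of these subspaces. Let $K$ be spanned by them and by $G$. If $q_j\notin K$, then the flattening of $q_j$ has rank one more than that of $M$. This forces $M=0$, and proves the substitute.

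The first proof of section \ref{pf}, with zero subspaces, now shows that $y$ omits $O(t/\eps)<n$ summands. In the proof of Theorem \ref{main2}, a connected part with $e'\ge2$ has $\ell'-e'\ge(d-2)(e'-1)\ge e'$. So at most $t$ summands are omitted.

For a family, use Lemma \ref{shift} with $h=\lfloor\eps n/(4d)\rfloor$, so that the set $I$ of that lemma has at most $4dD/(\eps n)$ elements. As before, \eqref{proj} shows that at most $t+4|I|$ summands are omitted.

(ii) Put $D_0=\sum_{l\le d-2}(a_l-1)$. Two summands whose first $d-2$ factors are proportional give non-uniqueness in codimension $D_0$. Suppose that the non-unique locus has a component of codimension $D<D_0$. By (i), its general point has a non-unique subset of $O(1/\eps)\le n/2$ summands. By Theorem \ref{LP}(b), some $f$ of them, $2\le f\le n/2$, satisfy $\sum_l(f-r_l)\ge(d-2)(f-1)$. Each $f-r_l$ is at most $f-1$. Therefore
$$D\ge\sum_l(f-r_l)(a_l-r_l)\ge(f-1)\sum_{l\le d-2}(a_l-f+1)\ge D_0,$$
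a contradiction.
\end{proof}

\end{document}
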